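\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Wave equations with a repulsive singularity]{Global regularity for
wave equations with a repulsive singularity in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positive smooth solutions of $u_{tt}-\Delta u=u^{-p}$ in two
space dimensions never reach zero when $p\geq 3$, although the equation is
energy supercritical and the data are neither small nor symmetric. The result
extends to compact surfaces and to rough data, and for Lipschitz data the
exponent $3$ is the exact threshold.
\end{abstract}

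\maketitle

\section{Introduction\label{sec1}}

Let $n\in \mathbb{N}$, $p>1$, and let $\Box =\partial _{t}^{2}-\Delta $ be the
wave operator on $\mathbb{R}\times \mathbb{R}^{n}$. For smooth data with
$u_{0}>0$, the Cauchy problem
\begin{equation}
\Box u=u^{-p},\quad u(0,\cdot )=u_{0},\quad u_{t}(0,\cdot )=u_{1}
\label{eq1.1}
\end{equation}
has a positive smooth solution near $t=0$, which can break down only by
reaching the value zero. The force $u^{-p}$ acts against this, and the energy
density
\begin{equation}
\frac{1}{2}u_{t}^{2}+\frac{1}{2}|\nabla u|^{2}+\frac{u^{1-p}}{p-1},
\label{eq1.2}
\end{equation}
which obeys a local conservation law, is infinite at $u=0$. The strict
separation problem asks whether every solution stays away from the
singularity of the potential, and hence exists for all time.

For $n=1$ and $p\geq 3$ the energy gives a positive answer, because it bounds
$\int |u_{x}|u^{\frac{1-p}{2}}dx$. For $n\geq 2$ it gives no lower bound
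however large $p$ is, as the functions $|x|^{b}$ with small $b>0$ show. Indeed,
if we put
\begin{equation}
\alpha =\frac{2}{p+1},\quad s_{c}=\frac{n}{2}+\alpha ,  \label{eq1.3}
\end{equation}
then the scaling $u\mapsto \lambda ^{-\alpha }u(\lambda t,\lambda x)$ preserves
the equation and the $\dot{H}^{s_{c}}$ norm. Thus (\ref{eq1.1}) is energy
supercritical for every $p$ when $n\geq 2$.

Singular potentials appear in phase field models with inertia
\cite{BRSS,GMPZ}, and repulsive negative powers are used to model a membrane
close to a rigid plate \cite{LLG}. Grasselli, Miranville, Pata and Zelik
\cite{GMPZ} constructed strong solutions of a damped hyperbolic model with
singular potential when the coefficient of $u_{tt}$ is small, that is, near
the parabolic case. Bonetti, Rocca, Scala and Schimperna \cite{BRSS} pointed
out that without smallness little beyond the energy estimate is available, and
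they obtained solutions of a strongly damped equation in a relaxed sense. Lin
and Mueller \cite{LM} proved that for $n=1$ and $p>3$ the solution of
(\ref{eq1.1}) stays positive even if white noise is added. They use that for
$n=1$ the Duhamel integral of a positive source increases along causal curves,
which is false for $n\geq 2$. As far as we know, the problem for large data in
dimension $n\geq 2$ has been open for every $p>1$.

One may also compare with defocusing nonlinearities which grow at infinity. In
dimension two Struwe \cite{St} proved global regularity for
$\Box u+ue^{u^{2}}=0$, where the growth is critical for the Moser-Trudinger
inequality. In higher dimensions there are global results for a logarithmically
supercritical equation \cite{T} and for special classes of large data
\cite{BS,DWZ}, while supercritical powers can lead to blow-up \cite{CIP,SWZ}.

Our purpose is to solve the strict separation problem for (\ref{eq1.1}) when
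$n=2$ and $p\geq 3$. We look at a point where $u$ is smaller than ever before,
and integrate the equation for the circular means of $u$ along the
characteristic which ends there. Integration along a characteristic through an
extremum point is the device behind the linear hyperbolic maximum principles of
Agmon, Nirenberg and Protter \cite{ANP} (see also Weinberger \cite{W}), and
arguing backwards from a first minimum is also the strategy of \cite{LM}. What
we exploit is that in dimension two the resulting identity controls at once
the force and a Hardy type integral of $u$ on the light cone. These two terms
cannot both be small, and they scale like the $\dot{H}^{3/2}$ norm. This is
half a derivative better than the energy, and $s_{c}\leq \frac{3}{2}$ exactly
when $p\geq 3$.

The rest of this section is devoted to Theorem \ref{thm1.1}, on smooth data in
the plane. Section \ref{sec2} treats compact surfaces, with damping and with a
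restoring force of exponential growth. In Section \ref{sec3} we solve
(\ref{eq1.1}) globally for Lipschitz data and for $H^{s}$ data with any
$s>s_{c}$. In Section \ref{sec4} we show that $s_{c}$ cannot be lowered, and
that the result for Lipschitz data fails if $p<3$ or $n=3$. We do not decide
whether $C^{\infty }$ data can lead to breakdown in these last two cases. For
potentials with two singular points we obtain only a regularity criterion
(Corollary \ref{cor1.1}), and we do not treat boundary value problems.

Fix a point $z=(t_{0},x_{0})\in \mathbb{R}\times \mathbb{R}^{2}$. For a function
$w$ we denote its means on the backward light cone of $z$ by
\begin{equation}
\overline{w}(r)=\frac{1}{2\pi }\int_{\mathbb{S}^{1}}w(t_{0}-r,x_{0}+r\theta
)d\theta ,  \label{eq1.4}
\end{equation}
and its derivative with respect to $r=|x-x_{0}|$ by $w_{r}$. A function is
called $C^{k}$ on a cone if it is $C^{k}$ on a neighborhood of that cone.

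\begin{lemma}
\label{lem1.1}If $w$ is $C^{2}$ on $\{t_{0}-R\leq t\leq t_{0},\
|x-x_{0}|\leq t_{0}-t\}$, then
\begin{equation}
\int_{0}^{R}\left( \frac{\overline{w}(r)-w(z)}{4r^{3/2}}+r^{1/2}\,
\overline{\Box w}(r)\right) dr+\frac{\overline{w}(R)-w(z)}{2R^{1/2}}
=-R^{1/2}\,\overline{(w_{t}+w_{r})}(R).  \label{eq1.5}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $w(z)=0$. Let
\begin{equation*}
W(t,r)=\frac{r^{1/2}}{2\pi }\int_{\mathbb{S}^{1}}w(t,x_{0}+r\theta )d\theta .
\end{equation*}
Writing $\Delta $ in polar coordinates, we get
\begin{equation*}
W_{tt}-W_{rr}=\frac{W}{4r^{2}}+\frac{r^{1/2}}{2\pi }\int_{\mathbb{S}^{1}}\Box
w(t,x_{0}+r\theta )d\theta .
\end{equation*}
Put
\begin{equation*}
A(r)=(W_{t}+W_{r})(t_{0}-r,r)=r^{1/2}\,\overline{(w_{t}+w_{r})}(r)+
\frac{\overline{w}(r)}{2r^{1/2}}.
\end{equation*}
Then $-A^{\prime }(r)=(W_{tt}-W_{rr})(t_{0}-r,r)$ is the integrand in
(\ref{eq1.5}). Since $\overline{w}(r)=O(r)$, it is integrable and
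$A(r)\rightarrow 0$ as $r\rightarrow 0$. Integration over $(0,R)$ gives
(\ref{eq1.5}).
\end{proof}

Next we measure the competition between the two terms under the integral sign.
For a nonincreasing function $h:(0,\infty )\rightarrow (0,\infty )$ and $m>0$,
let
\begin{equation}
\Phi _{m}(r)=\inf_{\xi \geq 0}\left( \frac{\xi }{4r^{3/2}}+r^{1/2}h(m+\xi
)\right) .  \label{eq1.6}
\end{equation}

\begin{lemma}
\label{lem1.2}For any $R>0$ there is $s_{1}=s_{1}(h,R)>0$ such that for
$0<m<\frac{s_{1}}{4}$,
\begin{equation}
\int_{0}^{R}\Phi _{m}(r)dr\geq c\int_{4m}^{s_{1}}\left( \frac{h(s)}{s}\right)
^{1/4}ds.  \label{eq1.7}
\end{equation}
Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\sigma _{k}=2^{-k}$ and $r_{k}=(\sigma _{k}/h(2\sigma _{k}))^{1/2}$, so
that $r_{k+1}\leq r_{k}/\sqrt{2}$. Fix $k_{0}$ with $r_{k_{0}}\leq R$ and put
$s_{1}=4\sigma _{k_{0}}$. Assume $k\geq k_{0}$, $\sigma _{k}\geq m$ and
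$0<r\leq r_{k}$. If $\xi \geq \sigma _{k}$, then $\xi r^{-2}\geq h(2\sigma
_{k})$. If $0\leq \xi <\sigma _{k}$, then $h(m+\xi )\geq h(2\sigma _{k})$.
Hence $\Phi _{m}(r)\geq \frac{1}{4}r^{1/2}h(2\sigma _{k})$, and
\begin{equation*}
\int_{r_{k}/\sqrt{2}}^{r_{k}}\Phi _{m}(r)dr\geq \frac{1-2^{-3/4}}{6}\sigma
_{k}^{3/4}h(2\sigma _{k})^{1/4}\geq c\int_{2\sigma _{k}}^{4\sigma _{k}}\left(
\frac{h(s)}{s}\right) ^{1/4}ds.
\end{equation*}
For these $k$ the intervals $(r_{k}/\sqrt{2},r_{k})$ are disjoint subsets of
$(0,R)$, and the intervals $[2\sigma _{k},4\sigma _{k}]$ cover $[4m,s_{1}]$.
Summing over $k$ we get (\ref{eq1.7}).
\end{proof}

This leads to the condition
\begin{equation}
\int_{0}^{1}\left( \frac{h(s)}{s}\right) ^{1/4}ds=\infty ,  \label{eq1.8}
\end{equation}
which for $h(s)=s^{-p}$ means $p\geq 3$. For $0<T\leq R$ we write
\begin{equation}
K(R,T)=\{(t,x):0\leq t<T,\ |x|\leq R-t\}.  \label{eq1.9}
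\end{equation}

\begin{proposition}
\label{prop1.1}Let $n=2$, $c_{0}\geq 0$, and let $h:(0,\infty )\rightarrow
(0,\infty )$ be nonincreasing and satisfy (\ref{eq1.8}). If $u$ is a positive
$C^{2}$ function on $K(R,T)$ with
\begin{equation}
\Box u\geq h(u)-c_{0},  \label{eq1.10}
\end{equation}
then $\inf_{K(R,T)}u>0$.
\end{proposition}

\begin{remark}
\label{rmk1.1}Condition (\ref{eq1.8}) is also necessary for this conclusion,
and for $n=3$ no function $h$ suffices. See Proposition \ref{prop4.1}.
\end{remark}

\begin{proof}[Proof of Proposition \protect\ref{prop1.1}]
For $T^{\prime }<T$, let $m$ be the minimum of $u$ on the compact set
$K(R,T)\cap \{t\leq T^{\prime }\}$, attained at $z=(t_{0},x_{0})$. If
$\inf u=0$, then $m\rightarrow 0$ and $t_{0}\rightarrow T$ as $T^{\prime
}\rightarrow T$. The backward cone of $z$, down to $t=0$, lies in this compact
set, so $u-m\geq 0$ on it. Taking $\xi =u-m$ in (\ref{eq1.6}) and averaging
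over $\theta $, we see
\begin{equation*}
\frac{\overline{u}(r)-m}{4r^{3/2}}+r^{1/2}\,\overline{\Box u}(r)\geq \Phi
_{m}(r)-c_{0}r^{1/2}.
\end{equation*}
We apply Lemma \ref{lem1.1} with radius $t_{0}$ and drop the last term on the
left of (\ref{eq1.5}), which is nonnegative. This gives
\begin{equation}
\int_{0}^{t_{0}}\Phi _{m}(r)dr\leq -t_{0}^{1/2}\,\overline{(u_{t}+u_{r})}
(t_{0})+c_{0}t_{0}^{3/2}.  \label{eq1.11}
\end{equation}
The mean on the right is taken at time $t=0$, so the right side is bounded
independently of $T^{\prime }$. Once $t_{0}\geq \frac{T}{2}$, the left side is
at least $\int_{0}^{T/2}\Phi _{m}dr$, which tends to $\infty $ as
$m\rightarrow 0$ by Lemma \ref{lem1.2} and (\ref{eq1.8}). This is a
contradiction.
\end{proof}

We call a smooth function $f$ \emph{strongly repulsive} if there are $s_{0}>0$
and a nonincreasing $h:(0,\infty )\rightarrow (0,\infty )$ satisfying
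(\ref{eq1.8}) such that $f\geq h$ on $(0,s_{0}]$. With $f^{-}=\max \{-f,0\}$ we
then have
\begin{equation}
f(s)\geq h(s)-h(s_{0})-f^{-}(s)  \label{eq1.12}
\end{equation}
for all $s>0$ in the domain of $f$.

\begin{theorem}
\label{thm1.1}Let $f\in C^{\infty }(0,\infty )$ be strongly repulsive and
bounded on $[1,\infty )$, for instance $f(s)=s^{-p}$ with $p\geq 3$. For any
$u_{0},u_{1}\in C^{\infty }(\mathbb{R}^{2})$ with $u_{0}>0$, the problem
\begin{equation}
\Box u=f(u),\quad u(0,\cdot )=u_{0},\quad u_{t}(0,\cdot )=u_{1}
\label{eq1.13}
\end{equation}
has a unique positive solution $u\in C^{\infty }([0,\infty )\times
\mathbb{R}^{2})$.
\end{theorem}

\begin{proof}
We use the standard local theory of semilinear wave equations (see \cite{So}),
applied after cutting off $f$ outside a compact subset of $(0,\infty )$. It
shows that positive smooth solutions exist for a short time on any cone, are
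unique, and can be continued as long as their values remain in a compact subset
of $(0,\infty )$.

Fix $R>0$ and let $T\leq R$ be maximal such that a positive smooth solution
exists on $K(R,T)$. Since $f^{-}$ is bounded, (\ref{eq1.12}) and Proposition
\ref{prop1.1} give $\inf u>0$. Then $f(u)$ is bounded, and Duhamel's formula
shows that $u$ is bounded. Hence $T=R$. As $R$ is arbitrary, the theorem
follows.
\end{proof}

\begin{remark}
\label{rmk1.2}The argument is quantitative. Let $f(s)=s^{-p}$ with $p\geq 3$,
and assume $\inf u_{0}>0$ and $\Lambda =\sup (|u_{1}|+|\nabla u_{0}|)<\infty $.
Poisson's formula gives $u\geq \inf u_{0}-\Lambda t$, so $t_{0}$ is bounded from
below whenever $m$ is small. Now (\ref{eq1.7}) and (\ref{eq1.11}), with $h=f$
and $c_{0}=0$, yield
\begin{equation*}
u(t,x)\geq c^{-1}(1+t)^{-\frac{2}{p-3}}\quad \text{if }p>3,\qquad u(t,x)\geq
e^{-c\sqrt{1+t}}\quad \text{if }p=3,
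\end{equation*}
where $c=c(p,\Lambda ,\inf u_{0})$. If in addition $\nabla u_{0}$ and $u_{1}$
are supported in a disk of radius $\rho $, then the right side of
(\ref{eq1.11}) is at most $\Lambda \rho ^{1/2}$, and $u$ has a positive lower
bound independent of time.
\end{remark}

Since Proposition \ref{prop1.1} is local and needs only an inequality, it also
says something about potentials with two singular points.

\begin{corollary}
\label{cor1.1}Let $n=2$ and $f\in C^{\infty }(0,1)$, and assume both $f(s)$ and
$-f(1-s)$ are strongly repulsive. Let $u:K(T,T)\rightarrow (0,1)$ be a smooth
solution of $\Box u=f(u)$. Then either $u$ takes its values in a compact subset
of $(0,1)$, or $\liminf u=0$ and $\limsup u=1$ at the vertex $(T,0)$.
\end{corollary}

\begin{proof}
If $\sup u<1$, then $f^{-}(u)$ is bounded and Proposition \ref{prop1.1} gives
$\inf u>0$. The same argument for $1-u$ shows that $\inf u>0$ implies
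$\sup u<1$. Finally, $u$ can approach $0$ or $1$ only at the vertex.
\end{proof}

In particular such a solution cannot reach a singular value continuously.

\section{Equations on compact surfaces\label{sec2}}

Let $(M,g)$ be a smooth, connected, compact Riemannian surface without
boundary, with measure $\mu $, and let $\Box =\partial _{t}^{2}-\Delta _{g}$.
For a constant $\gamma \geq 0$ we consider
\begin{equation}
\Box u+\gamma u_{t}=f(u).  \label{eq2.1}
\end{equation}
Throughout this section $f\in C^{\infty }(0,\infty )$ is strongly repulsive,
$f=-F^{\prime }$ with $F\geq 0$, and for every $\varepsilon >0$,
\begin{equation}
|f(s)|+|f^{\prime }(s)|\leq c(\varepsilon )e^{\varepsilon s^{2}}\quad
\text{for }s\geq 1.  \label{eq2.2}
\end{equation}
Now $f^{-}$ may be unbounded, and we will control it on light cones by the
Moser-Trudinger inequality \cite{F,M}. We use the following form, contained in
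\cite[Theorem 1.1]{H}: if $v\in W^{1,2}(M)\backslash \{0\}$ has mean zero on a
set of measure at least $\frac{1}{2}\mu (M)$, then
\begin{equation}
\int_{M}\exp \left( \frac{v^{2}}{\Vert \nabla v\Vert _{L^{2}}^{2}}\right) d\mu
\leq c(M,g).  \label{eq2.3}
\end{equation}

In geodesic polar coordinates centered at $x_{0}\in M$ we write
$g=dr^{2}+J^{2}d\theta ^{2}$ and $J=rj$. Since $j$ is the volume density in
normal coordinates, uniformly in $x_{0}$ we have
\begin{equation*}
j=1+O(r^{2}),\quad j_{r}=O(r),\quad j_{rr}=O(1),\quad |j_{\theta }|+|j_{\theta
\theta }|=O(r^{2}).
\end{equation*}
It follows that
\begin{equation}
Q=J^{-1/2}\left[ \partial _{\theta }\left( J^{-1}\partial _{\theta
}J^{-1/2}\right) -\partial _{r}^{2}J^{1/2}\right] =\frac{1}{4r^{2}}+O(1).
\label{eq2.4}
\end{equation}
We fix $R_{0}>0$, smaller than the injectivity radius, such that for all
$x_{0}$ and $0<r\leq R_{0}$,
\begin{equation}
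Q\geq \frac{1}{8r^{2}},\quad \frac{r}{2}\leq J\leq 2r,\quad J_{r}\geq 0,\quad
\mu (B_{r}(x_{0}))\leq \frac{1}{2}\mu (M).  \label{eq2.5}
\end{equation}
In the integrals over $(r,\theta )$ below, functions of $(t,x)$ are evaluated on
the light cone $t=t_{0}-r$.

\begin{lemma}
\label{lem2.1}Let $0<R\leq R_{0}$ and let $w\geq 0$ be smooth on
$[t_{0}-R,t_{0}]\times M$ with $w(t_{0},x_{0})=0$. Then
\begin{equation}
\int_{0}^{R}\int_{\mathbb{S}^{1}}J^{1/2}\left( \frac{w}{8r^{2}}+\Box w\right)
d\theta dr\leq -\int_{\mathbb{S}^{1}}\left. J^{1/2}(w_{t}+w_{r})\right\vert
_{r=R}d\theta .  \label{eq2.6}
\end{equation}
\end{lemma}

\begin{proof}
Let $W(t,r)=\int_{\mathbb{S}^{1}}J^{1/2}w(t,r,\theta )d\theta $. We have
\begin{equation*}
\Delta _{g}w=w_{rr}+\frac{J_{r}}{J}w_{r}+J^{-1}\partial _{\theta
}(J^{-1}w_{\theta }).
\end{equation*}
After two integrations by parts in $\theta $ this gives
\begin{equation*}
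W_{tt}-W_{rr}=\int_{\mathbb{S}^{1}}J^{1/2}(\Box w+Qw)d\theta .
\end{equation*}
The function $A(r)=(W_{t}+W_{r})(t_{0}-r,r)$ is $O(r^{1/2})$, because $w=O(r)$
on the cone. Hence
\begin{equation*}
\int_{0}^{R}\int_{\mathbb{S}^{1}}J^{1/2}(\Box w+Qw)d\theta dr=-A(R).
\end{equation*}
By (\ref{eq2.5}) we have $Qw\geq \frac{w}{8r^{2}}$ and $w\,\partial
_{r}J^{1/2}\geq 0$, and (\ref{eq2.6}) follows.
\end{proof}

For a solution of (\ref{eq2.1}) the energy density
$e=\frac{1}{2}(u_{t}^{2}+|\nabla u|^{2})+F(u)$ satisfies
\begin{equation}
e_{t}=\operatorname{div}(u_{t}\nabla u)-\gamma u_{t}^{2}.  \label{eq2.7}
\end{equation}

\begin{lemma}
\label{lem2.2}Let $0<R\leq R_{0}$ and let $u$ be a positive smooth solution of
(\ref{eq2.1}) on $[t_{0}-R,t_{0}]\times M$. If $\int_{M}ed\mu \leq E$ and
$u\leq b$ at time $t_{0}-R$, then
\begin{equation}
\int_{0}^{R}\int_{\mathbb{S}^{1}}J^{1/2}f^{-}(u)d\theta dr\leq c(M,g,f,E,b).
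\label{eq2.8}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi (x)=u(t_{0}-d(x,x_{0}),x)$, a Lipschitz function on
$B=B_{R}(x_{0})$. On the cone we have $e-u_{t}u_{r}=\frac{1}{2}|\nabla \varphi
|^{2}+F(\varphi )$. Integrating (\ref{eq2.7}) over the solid cone, we get
\begin{equation*}
\int_{B}|\nabla \varphi |^{2}d\mu \leq 2E.
\end{equation*}
Since $\varphi \leq b$ on $\partial B$, the function $v=\max \{\varphi -b,0\}$,
extended by zero, belongs to $W^{1,2}(M)$, and it vanishes on a set of measure
at least $\frac{1}{2}\mu (M)$. Moreover $\varphi ^{2}\leq 2v^{2}+2b^{2}$, and
$f^{-}(s)\leq c(\varepsilon )e^{\varepsilon s^{2}}$ for all $s>0$, because $f>0$
near $0$. Choosing $\varepsilon $ with $8\varepsilon E\leq 1$, we deduce from
(\ref{eq2.3}) that $\Vert f^{-}(\varphi )\Vert _{L^{2}(B)}\leq c$. As
$d\mu =Jd\theta dr$, the Cauchy-Schwarz inequality bounds the left side of
(\ref{eq2.8}) by $(2\pi R)^{1/2}\Vert f^{-}(\varphi )\Vert _{L^{2}(B)}$.
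\end{proof}

\begin{theorem}
\label{thm2.1}Let $M$, $\gamma $ and $f$ be as above. For any $u_{0},u_{1}\in
C^{\infty }(M)$ with $u_{0}>0$, equation (\ref{eq2.1}) has a unique positive
solution $u\in C^{\infty }([0,\infty )\times M)$ with initial data
$(u_{0},u_{1})$. The same holds with $\mathbb{R}^{2}$ in place of $M$.
\end{theorem}

\begin{proof}
Assume the maximal positive smooth solution is defined on $[0,T)\times M$ with
$T<\infty $. We reach a contradiction by showing that its values stay in a
compact subset of $(0,\infty )$. By (\ref{eq2.7}) the energy is nonincreasing.

Suppose first that $\inf u=0$. For $T^{\prime }<T$ let $m$ be the minimum of $u$
on $[0,T^{\prime }]\times M$, attained at $(t_{0},x_{0})$. Then $m\rightarrow 0$
and $t_{0}\rightarrow T$ as $T^{\prime }\rightarrow T$. Put
\begin{equation*}
t_{1}=\max \{0,T-R_{0}\},\quad R_{1}=\frac{T-t_{1}}{2},\quad R=t_{0}-t_{1},
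\end{equation*}
so that $R_{1}\leq R\leq R_{0}$ for $T^{\prime }$ close to $T$. The function
$w=e^{\gamma (t-t_{0})/2}(u-m)$ is nonnegative for $t\leq t_{0}$, and
\begin{equation*}
\Box w=\frac{\gamma ^{2}}{4}w+e^{\gamma (t-t_{0})/2}f(u).
\end{equation*}
For this $w$, the right side of (\ref{eq2.6}) involves $u$ only at the fixed
time $t_{1}$, so it is bounded independently of $T^{\prime }$. Using
(\ref{eq1.12}) and Lemma \ref{lem2.2} we obtain
\begin{equation*}
\int_{0}^{R}\int_{\mathbb{S}^{1}}J^{1/2}e^{-\gamma r/2}\left( \frac{u-m}{8r^{2}}
+h(u)\right) d\theta dr\leq c.
\end{equation*}
Since $J\geq \frac{r}{2}$, this implies $\int_{0}^{R_{1}}\Phi _{m}dr\leq c$ with
$c$ independent of $m$, which contradicts Lemma \ref{lem1.2}. Hence $\inf u>0$.

The energy bound shows that $u$ is bounded in $W^{1,2}(M)$ on $[0,T)$. By
(\ref{eq2.2}), the lower bound for $u$, and (\ref{eq2.3}) applied to $u$ minus
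its mean, we see that $\Vert f^{\prime }(u)\Vert _{L^{4}}$ is bounded. For
$Y=\Vert \nabla u_{t}\Vert _{L^{2}}^{2}+\Vert \Delta _{g}u\Vert _{L^{2}}^{2}$ the
equation gives
\begin{equation*}
Y^{\prime }\leq 2\Vert \nabla u_{t}\Vert _{L^{2}}\Vert f^{\prime }(u)\Vert
_{L^{4}}\Vert \nabla u\Vert _{L^{4}}\leq c(1+Y).
\end{equation*}
Thus $u$ is bounded in $W^{2,2}(M)$, and hence in $L^{\infty }(M)$. This proves
the theorem on $M$.

On $\mathbb{R}^{2}$, the data on any disk extend to smooth data on a large flat
torus with $u_{0}>0$. The assertion follows by finite speed of propagation.
\end{proof}

\begin{example}
\label{ex2.1}Let $\lambda ,\varepsilon >0$ and $k\geq 3$. The equation
\begin{equation}
u_{tt}+\gamma u_{t}-\Delta u=-\frac{\lambda }{u^{2}}+\frac{\lambda \varepsilon
^{k-2}}{u^{k}}  \label{eq2.9}
\end{equation}
has a global positive smooth solution for all smooth data with $u_{0}>0$, on the
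plane and on any $M$ as above.
\end{example}

Indeed the right side is at least a positive multiple of $u^{-k}$ near $0$, and
its potential is bounded from below. This force was proposed in \cite{LLG} for
an electrostatically actuated membrane at distance $u$ from a plate. Example
\ref{ex2.1} excludes contact for any voltage and any amount of inertia.

\section{Data of low regularity\label{sec3}}

We return to (\ref{eq1.1}) with $n=2$. Let
\begin{equation}
Gq(t,x)=\frac{1}{2\pi }\int_{0}^{t}\int_{|y|<s}\frac{q(t-s,x+y)}
{\sqrt{s^{2}-|y|^{2}}}dyds  \label{eq3.1}
\end{equation}
be the solution of $\Box v=q$ with zero initial data. The operator $G$ preserves
positivity and $G1=\frac{t^{2}}{2}$. If the free wave $\phi $ with data
$(u_{0},u_{1})$ is continuous, then by a solution of (\ref{eq1.1}) we mean a
positive continuous function $u$ such that
\begin{equation}
u=\phi +G(u^{-p}).  \label{eq3.2}
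\end{equation}
By Poisson's formula, $\phi $ is continuous if $u_{0}$ is locally Lipschitz and
$u_{1}$ is locally bounded.

\begin{proposition}
\label{prop3.1}Let $p\geq 3$ and let $\phi $ be continuous on $[0,\infty
)\times \mathbb{R}^{2}$ with $\phi (0,\cdot )>0$. Assume either

\begin{enumerate}
\item[(a)] $\phi $ is locally H\"{o}lder continuous with an exponent $\beta
>\alpha $; or

\item[(b)] $\phi $ is a free wave with data in $W_{loc}^{1,\infty }\times
L_{loc}^{\infty }$.
\end{enumerate}

Then (\ref{eq3.2}) has a unique positive continuous solution on $[0,\infty
)\times \mathbb{R}^{2}$.
\end{proposition}

\begin{proof}
Fix $R>0$ and let $K$ be the closure of $K(R,R)$. Choose $t_{\ast },\delta \in
(0,1)$ such that $\phi \geq \delta $ on $K\cap \{t\leq t_{\ast }\}$. In case (a)
we decrease $\beta $, if necessary, so that $\alpha <\beta <1$ and $\beta \neq
\frac{1}{2}$, and we put $\kappa =\max \{0,\frac{1}{2\beta }-1\}$. In case (b) we
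put $\kappa =0$. The constants $c$ below depend only on $p$, $R$, $\phi $ and
these choices.

We first claim that for each $m\in (0,1)$ there is a Lipschitz function $\psi $
on $K$ with $\phi -m\leq \psi \leq \phi $ such that, for every
$z=(t_{0},x_{0})\in K$ with $t_{0}\geq t_{\ast }$,
\begin{equation}
\int_{0}^{t_{0}}\frac{\overline{\psi }(r)-\psi (z)}{4r^{3/2}}dr\leq cm^{-\kappa
}.  \label{eq3.3}
\end{equation}

In case (a) let $H\geq 1$ be a H\"{o}lder constant of $\phi $ on $K$, and put
\begin{equation*}
\ell =\left( \frac{m}{H}\right) ^{1/\beta },\quad N=H\ell ^{\beta -1},\quad \psi
(z)=\min_{z^{\prime }\in K}\left( \phi (z^{\prime })+N|z-z^{\prime }|\right) .
\end{equation*}
Since $Hd^{\beta }\leq m+Nd$ for all $d\geq 0$, we have $\phi -m\leq \psi \leq
\phi $. Consequently
\begin{equation*}
|\psi (z^{\prime })-\psi (z)|\leq \min \left\{ N|z^{\prime }-z|,\ H|z^{\prime
}-z|^{\beta }+m\right\} .
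\end{equation*}
Using the first bound for $r\leq \ell $ and the second for $r\geq \ell $, we see
that the integral in (\ref{eq3.3}) is at most $c(1+\ell ^{\beta -1/2})\leq
cm^{-\kappa }$.

In case (b) we mollify $\phi $ in $x$ at a scale less than $1$, so small that
the error on $K$ is at most $\frac{m}{2}$, and then subtract $\frac{m}{2}$. The
result $\psi $ is a smooth free wave. Both $\max_{K}|\psi |$ and the first
derivatives of $\psi $ on $K\cap \{t=0\}$ are bounded independently of $m$. Hence
(\ref{eq3.3}) follows from Lemma \ref{lem1.1} with radius $t_{0}$. The claim is
proved.

Now let $u$ be a positive continuous solution of (\ref{eq3.2}) on $K^{\prime
}=K\cap \{t\leq T^{\prime }\}$ and let $m=\min_{K^{\prime }}u$. We show that
\begin{equation}
m\geq m_{0}  \label{eq3.4}
\end{equation}
for some $m_{0}\in (0,\delta )$ independent of $T^{\prime }$. We may assume
$3m<\delta $. Choose a polynomial $q$ with $u^{-p}\leq q\leq u^{-p}+mR^{-2}$ on
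$K^{\prime }$, and let
\begin{equation*}
v=Gq,\quad w=\psi +v.
\end{equation*}
Then $v$ is smooth and $|w-u|\leq m$ on $K^{\prime }$. Let $z=(t_{0},x_{0})$ be a
minimum point of $w$ on $K^{\prime }$. We have $w(z)\leq 2m$ and $\phi (z)\leq
u(z)\leq 3m<\delta $, hence $t_{0}>t_{\ast }$. The function $\xi =w-w(z)$ is
nonnegative and $u\leq \xi +3m$ on $K^{\prime }$, so that
\begin{equation*}
\Box v=q\geq (\xi +3m)^{-p}.
\end{equation*}
Since $v$ has zero initial data and $v(z)=w(z)-\psi (z)\leq c$, Lemma
\ref{lem1.1} gives
\begin{equation*}
\int_{0}^{t_{0}}\left( \frac{\overline{v}(r)-v(z)}{4r^{3/2}}+r^{1/2}\,
\overline{q}(r)\right) dr=\frac{v(z)}{2t_{0}^{1/2}}\leq c.
\end{equation*}
Adding (\ref{eq3.3}), we find that for $h(s)=s^{-p}$,
\begin{equation*}
\int_{0}^{t_{\ast }}\Phi _{3m}(r)dr\leq cm^{-\kappa }.
\end{equation*}
If $p=3$, then $\kappa =0$, while by Lemma \ref{lem1.2} the left side tends to
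$\infty $ as $m\rightarrow 0$. If $p>3$, then $\kappa <\frac{1}{2\alpha }-1=
\frac{p-3}{4}$, while for small $m$ the left side is at least a positive
multiple of $m^{-\frac{p-3}{4}}$. In both cases (\ref{eq3.4}) follows.

Finally, replace $u^{-p}$ in (\ref{eq3.2}) by the bounded Lipschitz function
$\max \{u,\frac{m_{0}}{2}\}^{-p}$. Picard iteration gives a unique continuous
solution on $K$. It never takes the value $\frac{m_{0}}{2}$, since up to the
first time it did so it would solve (\ref{eq3.2}) and violate (\ref{eq3.4}).
Hence it solves (\ref{eq3.2}) on $K$. Any two positive continuous solutions on
$K$ solve a common truncated equation, so they coincide. It remains to let
$R\rightarrow \infty $.
\end{proof}

In case (a) the function $\phi $ need not be a free wave; it may contain the
effect of a rough external force. This case is a two dimensional counterpart of
the pathwise argument in \cite{LM}.

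\begin{theorem}
\label{thm3.1}Let $n=2$ and $p\geq 3$. Assume $(u_{0},u_{1})$ belongs to
$W_{loc}^{1,\infty }\times L_{loc}^{\infty }$, or to $H_{loc}^{s}\times
H_{loc}^{s-1}$ for some $s>s_{c}=1+\frac{2}{p+1}$. If the continuous function
$u_{0}$ is everywhere positive, then (\ref{eq1.1}) has a unique solution on
$[0,\infty )\times \mathbb{R}^{2}$.
\end{theorem}

\begin{proof}
The first case is Proposition \ref{prop3.1}(b). In the second case we may assume
$s<2$, and it suffices to check that $\phi $ is locally H\"{o}lder continuous
with exponent $s-1>\alpha $. By finite speed of propagation we may cut off the
data for this purpose. Then $(\phi ,\phi _{t})$ is bounded in $H^{s}\times
H^{s-1}$ on bounded time intervals. By Bernstein's inequality, the
Littlewood-Paley piece of $\phi $ at spatial frequency $2^{k}$, $k\geq 0$, is
bounded by $c2^{-k(s-1)}$, and its gradient in $(t,x)$ is bounded by
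$c2^{k(2-s)}$. Summing over $k$ gives the H\"{o}lder estimate.
\end{proof}

\section{Solutions which reach zero\label{sec4}}

Here we show that the hypotheses of Proposition \ref{prop1.1} and Theorem
\ref{thm3.1} are sharp, apart from the endpoint $s=s_{c}$. Throughout,
$n\in \{2,3\}$.

\subsection{Smooth supersolutions}

\begin{proposition}
\label{prop4.1}Let $h:(0,\infty )\rightarrow (0,\infty )$ be nonincreasing.
Assume $n=2$ and (\ref{eq1.8}) fails, or $n=3$. Then for some $T>0$ there is a
positive smooth function $u$ on $K(T,T)$ such that $\Box u\geq h(u)$ and
$u\rightarrow 0$ at the vertex $(T,0)$.
\end{proposition}

\begin{proof}
For $k\geq 0$ let $\sigma _{k}=2^{-k}$ and $r_{k}=(\sigma _{k}/h(\sigma
_{k}))^{1/2}$. The sequence $r_{k}$ decreases to $0$. Put $T=r_{0}$,
$\tau =T-t$ and
\begin{equation*}
\omega (\tau )=2\sum_{k\geq 0}\sigma _{k}\left( 1-e^{-\tau /r_{k}}\right) ,\quad
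P(\tau )=5\sum_{k\geq 0}\sigma _{k}r_{k}^{-2}e^{-\tau /r_{k}}.
\end{equation*}
Both functions are smooth for $\tau >0$, $P$ is convex, and $\omega ^{\prime
\prime }=-\frac{2}{5}P$. For $r_{k+1}\leq \tau \leq r_{k}$ we have
\begin{equation*}
\omega (\tau )\geq 2(1-e^{-1})\sum_{i>k}\sigma _{i}\geq \sigma _{k},\quad \omega
^{\prime \prime }(\tau )+P(\tau )\geq 3e^{-1}\sigma _{k}r_{k}^{-2}\geq h(\sigma
_{k}).
\end{equation*}
Hence $\omega ^{\prime \prime }+P\geq h(\omega )$ on $(0,T]$. Next,
\begin{equation}
\int_{0}^{\infty }s^{\frac{n-1}{2}}P(s)ds=c(n)\sum_{k\geq 0}\sigma _{k}r_{k}^{
\frac{n-3}{2}}<\infty .  \label{eq4.1}
\end{equation}
This is clear for $n=3$. For $n=2$ the $k$th term is $\sigma _{k}^{3/4}h(\sigma
_{k})^{1/4}$, which is at most $2\int_{\sigma _{k}/2}^{\sigma
_{k}}(h(s)/s)^{1/4}ds$. We can therefore define
\begin{equation*}
\eta (\tau )=\frac{1}{4}\int_{0}^{1}s^{\frac{n-1}{2}}P(s\tau )ds=\frac{1}{4}\tau
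^{-\frac{n+1}{2}}\int_{0}^{\tau }s^{\frac{n-1}{2}}P(s)ds.
\end{equation*}
The first formula shows that $\eta $ is positive and convex. The second shows
that $\eta $ is smooth for $\tau >0$, that $4\tau \eta ^{\prime }+2(n+1)\eta =P$,
and, by (\ref{eq4.1}), that $\tau ^{2}\eta \rightarrow 0$ as $\tau \rightarrow
0$. Let
\begin{equation*}
u=\omega (\tau )+\eta (\tau )(\tau ^{2}-|x|^{2}).
\end{equation*}
On $K(T,T)$ we have $u\geq \omega >0$ and
\begin{equation*}
\Box u=\omega ^{\prime \prime }+P+\eta ^{\prime \prime }(\tau )(\tau
^{2}-|x|^{2})\geq h(\omega )\geq h(u).
\end{equation*}
Finally $u\leq \omega +\tau ^{2}\eta \rightarrow 0$ at the vertex.
\end{proof}

\subsection{Self-similar solutions}

Let $p>1$, $\nu =\alpha +\frac{n-1}{2}$ and $\tau =1-t$. The function
\begin{equation}
u(t,x)=\tau ^{\alpha }W\left( \frac{|x|}{\tau }\right)  \label{eq4.2}
\end{equation}
solves $\Box u=u^{-p}$ for $|x|<\tau $ if $W\in C^{2}[0,1)$ is positive,
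$W^{\prime }(0)=0$, and
\begin{equation}
(1-y^{2})W^{\prime \prime }+\left( \frac{n-1}{y}-2(1-\alpha )y\right) W^{\prime
}+\alpha (1-\alpha )W+W^{-p}=0.  \label{eq4.3}
\end{equation}
In divergence form this reads
\begin{equation}
\left( y^{n-1}(1-y^{2})^{1-\nu }W^{\prime }\right) ^{\prime
}=-y^{n-1}(1-y^{2})^{-\nu }\left( \alpha (1-\alpha )W+W^{-p}\right) .
\label{eq4.4}
\end{equation}

\begin{lemma}
\label{lem4.1}Equation (\ref{eq4.3}) has a solution $W\in C^{2}[0,1)\cap C[0,1]$
with $W^{\prime }(0)=0$ and $W>0$ on $[0,1]$. If $\nu >1$, then $W\in C^{1}[0,1]$.
If $\nu \leq 1$, then for every $\nu ^{\prime }<\nu $,
\begin{equation}
|W^{\prime }(y)|\leq c(1-y)^{\nu ^{\prime }-1},\quad |W^{\prime \prime }(y)|\leq
c(1-y)^{\nu ^{\prime }-2}.  \label{eq4.5}
\end{equation}
\end{lemma}

\begin{proof}
For $q\in C[0,1]$ define $Sq$ by $Sq(0)=0$ and
\begin{equation*}
(Sq)^{\prime }(y)=y^{1-n}(1-y^{2})^{\nu -1}\int_{0}^{y}s^{n-1}(1-s^{2})^{-\nu
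}q(s)ds.
\end{equation*}
Then $|(Sq)^{\prime }(y)|\leq a(y)\max_{[0,y]}|q|$, where $a=(S1)^{\prime }$. The
function $a$ is bounded if $\nu >1$, and is $O((1-y)^{\nu ^{\prime }-1})$ for
every $\nu ^{\prime }<\nu $ if $\nu \leq 1$. Thus $a$ is integrable, and
$\Vert S^{k}\Vert \leq \Vert a\Vert _{L^{1}}^{k}/k!$ on $C[0,1]$. In particular
$I+\alpha (1-\alpha )S$ is invertible.

Let $V_{0}(y)$ be the mean of $(1+y\theta _{1})^{\alpha }$ over $\theta \in
\mathbb{S}^{n-1}$. It is positive and continuous on $[0,1]$. Since
$\tau ^{\alpha }V_{0}(|x|/\tau )$ is an average of the plane waves
$(\tau +x\cdot \theta )^{\alpha }$, the function $V_{0}$ solves (\ref{eq4.4})
without the term $W^{-p}$. Hence $V_{0}+\alpha (1-\alpha )SV_{0}=1$. By the
implicit function theorem, for small $\varepsilon >0$ there is a positive
$V\in C[0,1]$ with
\begin{equation*}
V+\alpha (1-\alpha )SV+\varepsilon S(V^{-p})=1.
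\end{equation*}
Then $W=\varepsilon ^{-\frac{1}{p+1}}V$ satisfies $W=W(0)-Sq$ with $q=\alpha
(1-\alpha )W+W^{-p}\in C[0,1]$, and so it solves (\ref{eq4.4}). The quotient
$W^{\prime }(y)/y$ has a limit at $0$, hence $W\in C^{2}[0,1)$ by (\ref{eq4.3}).
If $\nu >1$, then $(Sq)^{\prime }$ has a limit at $1$ by l'H\^{o}pital's rule. If
$\nu \leq 1$, the first bound in (\ref{eq4.5}) comes from the bound for $a$, and
the second then follows from (\ref{eq4.3}).
\end{proof}

For $n=3$ we again define solutions by (\ref{eq3.2}), with Kirchhoff's formula in
place of Poisson's formula.

\begin{theorem}
\label{thm4.1}In each of the following cases there are data with $u_{0}>0$ and
$(u_{0}-1,u_{1})$ compactly supported, for which (\ref{eq1.1}) has no positive
continuous solution on $[0,1]\times \mathbb{R}^{n}$:

\begin{enumerate}
\item[(a)] $n=2$, $1<p<3$ and $(u_{0},u_{1})\in C^{1}\times C^{0}$;

\item[(b)] $n=3$, $p>1$ and $(u_{0},u_{1})\in C^{1}\times C^{0}$;

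\item[(c)] $n=2$, $p\geq 3$, $1<s<s_{c}$ and $(u_{0}-1,u_{1})\in H^{s}\times
H^{s-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be given by (\ref{eq4.2}) and Lemma \ref{lem4.1}. Its data on the unit
ball $B_{1}$ are
\begin{equation*}
u_{0}=W(|x|),\quad u_{1}=|x|W^{\prime }(|x|)-\alpha W(|x|).
\end{equation*}
In cases (a) and (b) we have $\nu >1$, so they belong to
$C^{1}(\overline{B_{1}})\times C^{0}(\overline{B_{1}})$.

In case (c) we have $\nu =s_{c}-\frac{1}{2}\leq 1$. Fix $\nu ^{\prime }\in
(s-\frac{1}{2},\nu )$, and let $v$ be $u_{1}$ or a first derivative of $u_{0}$. By
(\ref{eq4.5}), $|v|\leq cd^{\nu ^{\prime }-1}$ and $|\nabla v|\leq cd^{\nu
^{\prime }-2}$, where $d=1-|x|$. Using a dyadic partition of unity we write
$v=\sum_{k\geq 0}v_{k}$, with $v_{k}$ supported where $d$ is comparable to
$2^{-k}$ and
\begin{equation*}
\Vert v_{k}\Vert _{L^{2}}\leq c2^{-k(\nu ^{\prime }-\frac{1}{2})},\quad \Vert
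v_{k}\Vert _{H^{1}}\leq c2^{-k(\nu ^{\prime }-\frac{3}{2})}.
\end{equation*}
Interpolation gives $\Vert v_{k}\Vert _{H^{s-1}}\leq c2^{-k(\nu ^{\prime }+
\frac{1}{2}-s)}$, which is summable. Hence $(u_{0},u_{1})\in H^{s}(B_{1})\times
H^{s-1}(B_{1})$.

In all three cases we extend the data to $\mathbb{R}^{n}$ in the same class. The
extension of $u_{0}$ is continuous, hence positive on a neighborhood of
$\overline{B_{1}}$. Take a cutoff function $0\leq \chi \leq 1$ supported in this
neighborhood and equal to $1$ on $\overline{B_{1}}$, and replace the data by
$(\chi u_{0}+1-\chi ,\chi u_{1})$.

Suppose $\widetilde{u}$ is a positive continuous solution on $[0,1]\times
\mathbb{R}^{n}$ with these data. On each cone $\{t\geq 0,\ |x|\leq R-t\}$ with
$R<1$, the $C^{2}$ function $u$ solves the same integral equation, so
$\widetilde{u}=u$ there by uniqueness. Therefore $\widetilde{u}
(t,0)=(1-t)^{\alpha }W(0)$ for $t<1$, and $\widetilde{u}(1,0)=0$, a contradiction.
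\end{proof}

Combining Theorems \ref{thm3.1} and \ref{thm4.1}, we obtain the following.

\begin{corollary}
\label{cor4.1}Let $n\in \{2,3\}$ and $p>1$. Problem (\ref{eq1.1}) has a global
solution for all $(u_{0},u_{1})\in W^{1,\infty }\times L^{\infty }$ with
$\inf u_{0}>0$ if and only if $n=2$ and $p\geq 3$.
\end{corollary}

\begin{thebibliography}{GMPZ}
\bibitem[ANP]{ANP} S. Agmon, L. Nirenberg and M. H. Protter. A maximum principle
for a class of hyperbolic equations and applications to equations of mixed
elliptic-hyperbolic type. \emph{Comm. Pure Appl. Math.} \textbf{6} (1953),
455--470.

\bibitem[BS]{BS} M. Beceanu and A. Soffer. A positivity criterion for the wave
equation and global existence of large solutions. arXiv:1605.07713.

\bibitem[BRSS]{BRSS} E. Bonetti, E. Rocca, R. Scala and G. Schimperna. On the
strongly damped wave equation with constraint. \emph{Comm. Partial Differential
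Equations} \textbf{42} (2017), 1042--1064.

\bibitem[CIP]{CIP} M. Cadiot, A. D. Ionescu and S. Palasek. Finite-time blow-up
for the real-valued defocusing energy-supercritical NLW. arXiv:2610.06678.

\bibitem[DWZ]{DWZ} S. Dong, Z. Wyatt and J. Zhao. Global dynamics of a
supercritical wave equation in a large data regime. arXiv:2605.15662.

\bibitem[F]{F} L. Fontana. Sharp borderline Sobolev inequalities on compact
Riemannian manifolds. \emph{Comment. Math. Helv.} \textbf{68} (1993), 415--454.

\bibitem[GMPZ]{GMPZ} M. Grasselli, A. Miranville, V. Pata and S. Zelik.
Well-posedness and long time behavior of a parabolic-hyperbolic phase-field
system with singular potentials. \emph{Math. Nachr.} \textbf{280} (2007),
1475--1509.

\bibitem[H]{H} F. Hang. Aubin type almost sharp Moser-Trudinger inequality
revisited. arXiv preprint, 2021.

\bibitem[LM]{LM} K. Lin and C. Mueller. Can the stochastic wave equation with
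strong drift hit zero? \emph{Electron. J. Probab.} \textbf{24} (2019);
arXiv:1802.09487.

\bibitem[LLG]{LLG} A. E. Lindsay, J. Lega and K. B. Glasner. Derivation and
equilibrium analysis of a regularized model for electrostatic MEMS.
arXiv:1310.0422.

\bibitem[M]{M} J. Moser. A sharp form of an inequality by N. Trudinger.
\emph{Indiana Univ. Math. J.} \textbf{20} (1971), 1077--1092.

\bibitem[SWZ]{SWZ} F. Shao, D. Wei and Z. Zhang. On blow-up for the supercritical
defocusing nonlinear scalar wave equation. arXiv:2610.19757.

\bibitem[So]{So} C. D. Sogge. \emph{Lectures on non-linear wave equations}.
Second edition. International Press, Boston, 2008.

\bibitem[St]{St} M. Struwe. The critical nonlinear wave equation in two space
dimensions. \emph{J. Eur. Math. Soc.} \textbf{15} (2013), 1805--1823.

\bibitem[T]{T} T. Tao. Global regularity for a logarithmically supercritical
defocusing nonlinear wave equation for spherically symmetric data. \emph{J.
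Hyperbolic Differ. Equ.} \textbf{4} (2007), 259--265.

\bibitem[W]{W} H. F. Weinberger. A maximum property of Cauchy's problem.
\emph{Ann. of Math. (2)} \textbf{64} (1956), 505--513.
\end{thebibliography}

\end{document}
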